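\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Learning Conjectural Variations in Competitive Dynamic Pricing\\ without Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sellers who fit linear demand curves to correlated price experiments, and who see only some rivals' prices, act as if they held conjectures about those rivals. Light and Wang (2026) proved that their Linear Demand Learning (LDL) algorithm converges in expectation to a Conjectural Variations (CV) equilibrium when the fitted pricing target is a contraction. We prove convergence without contraction. Under strategic complementarity, with a small fixed learning rate and continuously distributed shocks, LDL converges almost surely to the set of weakly stable CV equilibria, however strong competition is and however many equilibria there are. It also converges in linear markets with arbitrary cross-price effects and in logit markets with arbitrary shares and moderate conjectures. An example shows that LDL itself cannot do without some stability condition. We then add a restart rule that each seller runs on her own data. With this rule no stability condition is needed: for generic smooth demand with interior equilibria, prices converge almost surely to a CV equilibrium, with pathwise squared error $\widetilde O(T^{-1/2})$.
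\end{abstract}

\section{Introduction}

Many sellers set prices by running an experiment, fitting a demand curve, and moving toward the price that the curve recommends. When competitors experiment at the same time, each fitted slope absorbs the effect of the rival price changes that its owner does not see. Light and Wang (2026) showed that this bias acts like a conjecture about rivals' reactions. Their main theorem says that the resulting algorithm, LDL, converges to the corresponding CV equilibrium.

That theorem requires the map $z$ from current prices to recommended prices to satisfy $\sup\|Dz\|_\infty<1$. This excludes every market with several equilibria. It also excludes standard markets with a single one. In a symmetric linear duopoly with a common experimentation clock, it fails once the cross-price effect reaches half the own-price effect. In a logit market with independent experiments, it fails if some seller can reach a share of $3/4$. Outside the contraction regime, Light and Wang show that prices track a deterministic map, but not that they settle. We ask when they do.

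Our first result, Theorem~\ref{thm:main}, concerns LDL with no modification. Part (a) contains the theorem of Light and Wang, under weaker conditions on demand, noise and batch sizes. Part (b) is the substantial step. If a rival's price increase makes a seller's perceived demand less elastic, then prices approach the set of weakly stable CV equilibria almost surely. The strength of competition, the curvature of demand and the number of equilibria are unrestricted.

Our second result, Theorem~\ref{thm:restart}, removes the stability condition altogether, at the cost of one change to the algorithm. A seller whose own data fail to settle redraws her price and her learning rate. Sellers exchange no messages and use no knowledge of demand. Prices then converge almost surely whenever there is one nondegenerate interior equilibrium, even if it is unstable under LDL.

In Section~\ref{sec:discussion} we show that this nondegeneracy is generic, and that plain LDL can fail for every common learning rate. Section~\ref{sec:rate} gives convergence rates. Section~\ref{sec:examples} treats linear and logit demand, including the two markets mentioned above. All proofs are in the Appendix.

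\subsection{Related Literature}

\textbf{Misspecified Demand Learning under Competition.} The model, the algorithm and the induced conjecture matrix are due to Light and Wang (2026). Cooper et al.\ (2015), Baek et al.\ (2026) and Wu and Zeevi (2026) study least-squares pricing that omits rivals' prices. They allow price correlation to arise endogenously, which we do not, but their convergence theory is for linear demand. Ba et al.\ (2025) obtain squared error $\widetilde O(T^{-1/2})$ with bandit feedback in strongly monotone games, where equilibrium is unique.

\textbf{Learning with Strategic Complementarities.} Milgrom and Roberts (1990) show that adaptive play in supermodular games ends up between the extremal equilibria. The closest antecedents of Theorem~\ref{thm:main}(b) are Bena\"im and Faure (2012) and Bervoets et al.\ (2020). They prove convergence to stable equilibria for cooperative stochastic approximations and for a payoff-based rule, using decreasing steps and a limiting differential equation. Bena\"im and Hirsch (1999) treat constant steps with persistent noise, and describe invariant measures as the step tends to zero. These results do not cover LDL, whose step is fixed and whose vanishing noise can be much smaller than its bias. Our use of trapping order intervals follows Hirsch (1999), and Hess and Pol\'a\v{c}ik (1993) study when typical orbits of a deterministic monotone map reach fixed points. We handle the noise differently, through an integral bound on the derivative of the random price path.

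\textbf{Uncoupled Learning in General Games.} Hart and Mas-Colell (2003) show that natural uncoupled deterministic dynamics cannot reach equilibrium in all games. Random search avoids this obstacle in finite games (Foster and Young, 2006; Germano and Lugosi, 2007; Young, 2009). We borrow from this work the restart on dissatisfaction, and Young's idea that one player's search unsettles the others. Toonsi and Shamma (2025) stabilize equilibria locally with higher-order dynamics chosen for the game. We stabilize with diagonal gains, using a theorem of Fisher and Fuller (1958), and find the gains by search, in the spirit of M{\aa}rtensson (1985). We know of no earlier result giving global almost sure convergence at rate $\widetilde O(T^{-1/2})$ in generic smooth pricing games from sellers' own data.

\section{Main Convergence Results}

\subsection{The Pricing Game}

There are $n\ge2$ sellers, with prices in $\cP=\prod_i[p_i^l,p_i^h]\subset(0,\infty)^n$. In period $t$, seller $i$ receives demand $D_i^t=\lambda_i(p^t)+\varepsilon_i^t$. Each $\lambda_i$ is positive and $C^2$ on $\cP$, with $\partial_i\lambda_i<0<\partial_j\lambda_i$ for $j\ne i$. The shock vectors $\varepsilon^t$ are i.i.d.\ with mean zero and finite variance. We do not need exponential moments.

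Unmarked norms are the sup norm and its operator norm. We write $\rho(M)$ for the spectral radius, $\one$ for the vector of ones, and $x\gg y$ for strict inequality in every entry.

\subsection{Feedback and Experimentation}

Seller $i$ sees her own demand and the prices of a set $\cR_i\ni i$ of sellers. Time is divided into batches, and batch $k$ has $I_k$ periods. We write $\langle\cdot\rangle_k$ for the average over batch $k$. In that batch seller $i$ posts
\[
p_i^t=\hat p_i^k+\delta_i^kZ_i^t,\qquad |Z_i^t|\le B_i,
\]
where $\hat p_i^k$ is her focal price. The magnitudes $\delta_i^k>0$ are deterministic and decrease weakly to zero, with $\delta_i^k/\delta_j^k\to1$. Put $\delta^k=\max_i\delta_i^k$. Focal prices lie in $\cP^k=\prod_i\cP_i^k$, where $\cP_i^k=[p_i^l+B_i\delta_i^k,\,p_i^h-B_i\delta_i^k]$ is assumed to have positive length.

The design $Z^t$ may be correlated across sellers and may depend on earlier batches. The shocks of a batch are independent of its design and of all earlier batches. Let $\tilde Z^t=Z^t-\langle Z\rangle_k$ and $\widehat\Sigma_i^k=\langle\tilde Z_{\cR_i}\tilde Z_{\cR_i}^\top\rangle_k$. The following two assumptions, both from Light and Wang, are in force throughout.

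\begin{assumption}\label{as:design}
Almost surely $\widehat\Sigma_i^k\to\Sigma_i$ and $\langle\tilde Z_{\cR_i}\tilde Z_j\rangle_k\to c_{ij}$ for $j\notin\cR_i$, where the limits are deterministic and $\Sigma_i$ is positive definite. Define the conjecture matrix $A$ by $A_{ij}=[\Sigma_i^{-1}c_{ij}]_i$ for $j\notin\cR_i$ and $A_{ij}=0$ for $j\in\cR_i$. The perceived slopes
\[
\beta_i(p)=-\partial_i\lambda_i(p)-\sum_{j\ne i}A_{ij}\partial_j\lambda_i(p)
\]
are at least some $\beta_{\min}>0$ on $\cP$.
\end{assumption}

\subsection{CV Equilibrium}

Let $\mathbf e_j$ be the unit vectors. A profile $p$ is a \emph{CV equilibrium} if, for every $i$, the choice $s=0$ maximizes $(p_i+s)\lambda_i\big(p+s\mathbf e_i+s\sum_jA_{ij}\mathbf e_j\big)$ over feasible $s$. For $A=0$ this is Nash equilibrium. The first-order condition is $\lambda_i=p_i\beta_i$. Define
\[
\mu_i=\lambda_i/\beta_i,\qquad z_i(p)=\tfrac12\big(p_i+\mu_i(p)\big),\qquad \cE=\{p\in\cP:z(p)=p\}.
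\]
Thus $z$ is $C^1$, and $\cE$ is the set of solutions of the first-order conditions.

\begin{assumption}\label{as:foc}
Every point of $\cE$ is a CV equilibrium.
\end{assumption}

We use Assumption~\ref{as:foc} only to call these points equilibria. Light and Wang verify it for linear and logit demand.

\subsection{Algorithm: Linear Demand Learning}

After batch $k$, seller $i$ regresses her demand on a constant and the prices in $\cR_i$. Let $-\hat\beta_i^k$ be the own-price coefficient and let $\bar D_i^k=\langle D_i\rangle_k$. She maximizes fitted revenue with the observed rivals at their batch averages. Because the fitted plane passes through the batch means, the maximizer and the update are
\begin{equation}\label{eq:ldl}
\hat z_i^k=\frac{\langle p_i\rangle_k}{2}+\frac{\bar D_i^k}{2\hat\beta_i^k},\qquad
\hat p_i^{k+1}=\proj_{\cP_i^{k+1}}\big(\hat p_i^k+u_i(\hat z_i^k-\hat p_i^k)\big),
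\end{equation}
with a fixed learning rate $u_i\in(0,1]$. There are two defaults. If $\widehat\Sigma_i^k$ is singular then $\hat z_i^k=\hat p_i^k$. If $\hat\beta_i^k\le\underline\beta_i$, for a tolerance $\underline\beta_i\in[0,\beta_{\min}/2)$, then $\hat z_i^k=p_i^h$. The initial price $\hat p^1\in\cP^1$ is arbitrary. With $U=\diag(u_i)$, the population versions of the update are
\[
f(p)=p+U(z(p)-p),\qquad F=\proj_{\cP}\circ f .
\]

\subsection{Main Theorem: Convergence of LDL}

We refer to the following conditions.
\begin{itemize}
\item[(B)] \emph{Price bounds do not bind:} $z_i(p)>p_i$ when $p_i=p_i^l$, and $z_i(p)<p_i$ when $p_i=p_i^h$.
\item[(C)] \emph{Complementarity:} $\partial_jz_i>0$ on $\cP$ for all $j\ne i$.
\item[(N)] \emph{Noise:} $\varepsilon^t$ has a density on $\mathbb R^n$, and the sequence $(Z^t)$ is independent of the sequence $(\varepsilon^t)$.
\item[(S)] \emph{Summability:} $\sum_k(\delta^k)^{-2}I_k^{-1}<\infty$.
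\end{itemize}
Condition (B) is the boundary condition in Proposition~1 of Light and Wang. Condition (C) says that the perceived elasticity $p_i\beta_i/\lambda_i$ falls when a rival raises her price. For $A=0$ it is strict log-supermodularity of demand.

Under (C), fix relative learning speeds $W=\diag(w_i)$ with $w_i\in(0,1]$, and take $U=uW$ with $u\in(0,1]$. Put $R(p)=W(z(p)-p)$, $\kappa=\min_{p,\,j\ne i}\partial_jR_i>0$ and $\Lambda=\max_p\|DR\|$. Let $\omega$ be the modulus of continuity of $DR$. We require
\begin{equation}\label{eq:step}
u\Lambda\le\tfrac12,\qquad \omega\big(u\max_p\|R(p)\|\big)\le\frac{\kappa^2}{6\Lambda}.
\end{equation}
This holds for all sufficiently small $u$, so it places no restriction on demand. Call $p\in\cE$ \emph{weakly stable} if $\rho(Df(p))\le1$, and let $\cE_s$ be the set of such points.

\begin{theorem}\label{thm:main}
Let all sellers use LDL, with $(\delta^k)^2I_k\to\infty$.
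\begin{enumerate}
\item[(a)] If $\bigcap_{N\ge1}F^N(\cP)=\{p^\star\}$, then $\mathbb E\|\hat p^k-p^\star\|\to0$. Under (S), $\hat p^k\to p^\star$ almost surely. If $p^\star$ is interior, it is a CV equilibrium.
\item[(b)] If (B), (C), (N), (S) and \eqref{eq:step} hold, then $\dist(\hat p^k,\cE_s)\to0$ almost surely. If $\cE_s$ is finite, then $\hat p^k$ converges almost surely to a weakly stable CV equilibrium.
\end{enumerate}
\end{theorem}

The condition $\sup\|Dz\|<1$ makes $F$ a contraction, and the scaling of Light and Wang implies $(\delta^k)^2I_k\to\infty$. So part (a) contains their Theorem~1. Part (b) needs neither uniqueness nor any upper bound on $Dz$.

\subsection{Convergence without a Stability Condition}

Here we fix a \emph{benchmark schedule}. The vectors $Z^t$ are i.i.d.\ and independent of the shocks, with correlation across sellers still allowed, and
\[
I_k=\lceil e^{\sqrt k}\rceil,\qquad \delta_i^k=\delta_0I_k^{-1/4}
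\]
for a constant $\delta_0>0$. This schedule satisfies (S).

\medskip\noindent\textbf{LDL with restarts.} Each seller has a mode, \emph{learn} or \emph{search}, a learning rate $u_i\in[-1,1]$, and an age $a_i$. She starts in learn mode at age $0$. In either mode she experiments as before. At the end of batch $k$ she acts as follows.
\begin{enumerate}
\item \emph{Test.} In learn mode she sets $\mathrm{tol}=e^{-\sqrt{a_i}}+k^2I_k^{-1/4}$. She checks that $|\hat z_i^k-\hat p_i^k|\le\mathrm{tol}$ and, if $a_i\ge1$, that $|\bar D_i^k-\bar D_i^{k-1}|\le\mathrm{tol}$.
\item \emph{Continue.} If she passes, she makes the update \eqref{eq:ldl} and adds one to $a_i$.
\item \emph{Restart.} If she fails, or is in search mode, she sets $a_i=0$. She draws $\hat p_i^{k+1}$ uniformly from $\cP_i^{k+1}$, draws $u_i$ uniformly from $[-1,1]$, and picks her next mode by a fair coin. All these draws are private and independent of everything else.
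\end{enumerate}

Call $p\in\cE$ \emph{nondegenerate} if all leading principal minors of $\Id-Dz(p)$ are nonzero. Their signs are unrestricted.

\begin{theorem}\label{thm:restart}
Suppose that $\cE$ contains a nondegenerate interior point, and let all sellers use LDL with restarts on the benchmark schedule. Then, almost surely, there are only finitely many restarts and $\hat p^k$ converges to a CV equilibrium.
\end{theorem}

If $\|Dz\|<1$, then $\Id-Dz$ is strictly diagonally dominant, so an interior equilibrium is automatically nondegenerate. After the last restart, sellers simply run \eqref{eq:ldl} with fixed rates. The limit is governed by the same conjecture matrix $A$ as before.

\section{Proof Intuition}

Freeze the design and the shocks of a batch, and view its update as a function of the focal price. The noise in the regression slope does not depend on that price. As a result, the random update maps converge to $f$ together with their derivatives. Under (C) they are eventually increasing, and so are their compositions.

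An increasing map from a box into a box has a derivative whose integral is bounded by a constant. So, from almost every starting point, the sensitivity of later prices to the starting point grows at most polynomially. One batch of continuously distributed shocks places the process at such a point. On the other hand, any long-run behavior that avoids weakly stable equilibria forces this sensitivity to grow exponentially. The reason is that some prices must then rise while others fall, and such mixed movements grow more slowly than common ones. This argument never compares the size of the noise with the size of the bias.

For Theorem~\ref{thm:restart}, a nondegenerate equilibrium attracts nearby prices for an open set of learning rates. Sellers need only draw good prices and good rates at the same time. Since cross-price effects are strictly positive, one searching seller disturbs everyone's sales and can trigger such a joint draw.

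\section{Discussion of the Assumptions}\label{sec:discussion}

\textbf{Nondegeneracy is generic.} For $\sigma,\tau\in\mathbb R^n$, consider the tilted demand functions
\[
\lambda_i^{\sigma,\tau}(p)=\lambda_i(p)\exp(\sigma_ip_i+\tau_ip_i^2/2).
\]

\begin{proposition}\label{prop:generic}
Suppose that $\lambda$ satisfies (B). For Lebesgue-almost every $(\sigma,\tau)$ in a neighborhood of $0$, the set $\cE$ for $\lambda^{\sigma,\tau}$ is nonempty, and all its points are interior and nondegenerate.
\end{proposition}

\textbf{Plain LDL needs some condition.} The next result shows that the restarts in Theorem~\ref{thm:restart} cannot simply be left out.

\begin{proposition}\label{prop:fail}
There is a three-seller market with $A=0$, strictly quasi-concave revenues and (B), whose unique Nash equilibrium is interior and nondegenerate, and which has the following property. For every common learning rate $u\in(0,1]$, there are an initial price and a schedule satisfying (S) such that, with probability at least $1/2$, the focal prices of LDL stay at Euclidean distance at least $1/25$ from the equilibrium forever.
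\end{proposition}

\textbf{Limitations.} Theorem~\ref{thm:main}(b) uses (N) and a small learning rate, which the contraction theorem does not need. Theorem~\ref{thm:restart} permits negative learning rates, and it says nothing about markets in which every equilibrium is degenerate. It is also an asymptotic statement. The time of the last restart can be very long, and we give no bound on it.

\section{Convergence Rate}\label{sec:rate}

\begin{theorem}\label{thm:rate}
On the benchmark schedule, the posted prices $p^T$ converge almost surely to a limit $p^\infty$, with
\[
\|p^T-p^\infty\|^2=O\big(T^{-1/2}\log^{11}T\big),
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] sellers use LDL, and $F$ is a contraction in a metric Lipschitz-equivalent to the norm;
\item[(ii)] sellers use LDL under the hypotheses of Theorem~\ref{thm:main}(b), and $\Id-Dz$ is nonsingular on $\cE$;
\item[(iii)] sellers use LDL with restarts under the hypotheses of Theorem~\ref{thm:restart}.
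\end{enumerate}
\end{theorem}

The exponent is the one that Light and Wang obtain under contraction. Their bound is in mean square and ties batch growth to the contraction modulus. Ours is pathwise, with a random constant, and the schedule does not depend on demand.

\section{Demand Function Examples}\label{sec:examples}

\begin{proposition}\label{prop:examples}
In each of the following markets, $F$ is a contraction in a metric Lipschitz-equivalent to the norm. Hence Theorems~\ref{thm:main}(a) and~\ref{thm:rate}(i) apply.
\begin{enumerate}
\item[(i)] \textbf{Linear demand.} $\lambda_i=\alpha_i-b_{ii}p_i+\sum_{j\ne i}b_{ij}p_j$ with $\alpha_i>0$, and $u_i\le2\beta_i/(b_{ii}+\beta_i)$.
\item[(ii)] \textbf{Logit demand.} $\lambda_i=e^{\alpha_i-b_ip_i}/\big(1+\sum_je^{\alpha_j-b_jp_j}\big)$, with $|A_{ij}|b_j\le\frac35b_i$ for all $j\ne i$, and $u_i\le\frac45(1-\max_{\cP}\lambda_i)$.
\end{enumerate}
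\end{proposition}

For linear demand with $A\ge0$, the condition of Light and Wang is $\sum_{j\ne i}(1+3A_{ij})b_{ij}<2b_{ii}$. Part (i) needs only $\beta_i>0$, which they assume as well. For logit demand, their explicit criterion covers $A=0$, equal $b_i$ and shares below $3/5$. Part (ii) allows arbitrary shares, unequal $b_i$ and conjectures of either sign.

To build further examples with $A=0$, note that any positive smooth functions $\mu_i$ arise from
\begin{equation}\label{eq:realize}
\lambda_i(p)=\exp\Big(-\int_{p_i^l}^{p_i}\frac{ds}{\mu_i(s,p_{-i})}+K\sum_{j\ne i}p_j\Big).
\end{equation}
A large constant $K$ makes the cross-price effects positive. Marginal revenue has the sign of $\mu_i-p_i$. So if $\partial_i\mu_i<1$, revenue is strictly quasi-concave in the own price and Assumption~\ref{as:foc} holds.

\begin{example}[Several equilibria]
On $[1,3]^2$ take $\mu_i=2+\frac12\tanh(6(p_j-2))$. Conditions (B) and (C) hold. There are three equilibria, so $F$ is not a contraction in any metric. At the middle one, $Dz$ has the eigenvalue $2$ with eigenvector $\one$. With a small common learning rate, (N) and (S), Theorem~\ref{thm:main}(b) shows that LDL converges almost surely to the lowest or the highest equilibrium, from every initial price.
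\end{example}

\section{Conclusion}

The link between correlated experimentation and conjectural variations does not depend on contraction. Complementarity is enough for LDL itself, and a private restart rule is enough for generic demand. Two questions remain open: which equilibrium is selected when several are stable, and whether Theorem~\ref{thm:restart} has a finite-sample version.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Ba, W., Lin, T., Zhang, J., and Zhou, Z. (2025). Doubly optimal no-regret online learning in strongly monotone games with bandit feedback. \emph{Operations Research}.

Baek, J., Farias, V. F., and Wu, F. (2026). Misspecified estimate-then-optimize leads to supra-competitive prices. arXiv:2605.16064.

Bena\"im, M. and Faure, M. (2012). Stochastic approximation, cooperative dynamics and supermodular games. \emph{Annals of Applied Probability}, 22.

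Bena\"im, M. and Hirsch, M. W. (1999). Stochastic approximation algorithms with constant step size whose average is cooperative. \emph{Annals of Applied Probability}, 9.

Bervoets, S., Bravo, M., and Faure, M. (2020). Learning with minimal information in continuous games. \emph{Theoretical Economics}, 15.

Cooper, W. L., Homem-de-Mello, T., and Kleywegt, A. J. (2015). Learning and pricing with models that do not explicitly incorporate competition. \emph{Operations Research}, 63.

Fisher, M. E. and Fuller, A. T. (1958). On the stabilization of matrices and the convergence of linear iterative processes. \emph{Proceedings of the Cambridge Philosophical Society}, 54.

Foster, D. P. and Young, H. P. (2006). Regret testing: Learning to play Nash equilibrium without knowing you have an opponent. \emph{Theoretical Economics}, 1.

Germano, F. and Lugosi, G. (2007). Global Nash convergence of Foster and Young's regret testing. \emph{Games and Economic Behavior}, 60.

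Hart, S. and Mas-Colell, A. (2003). Uncoupled dynamics do not lead to Nash equilibrium. \emph{American Economic Review}, 93.

Hess, P. and Pol\'a\v{c}ik, P. (1993). Boundedness of prime periods of stable cycles and convergence to fixed points in discrete monotone dynamical systems. \emph{SIAM Journal on Mathematical Analysis}, 24.

Hirsch, M. W. (1999). Chain transitive sets for smooth strongly monotone dynamical systems. Available as arXiv:1204.1703.

Light, B. and Wang, W. (2026). Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.

M{\aa}rtensson, B. (1985). The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. \emph{Systems \& Control Letters}, 6.

Milgrom, P. and Roberts, J. (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58.

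Toonsi, S. A. and Shamma, J. S. (2025). Higher-order uncoupled learning dynamics and Nash equilibrium. arXiv:2506.10874.

Wu, Y. and Zeevi, A. (2026). Oblivious learning and collusive pricing. arXiv:2606.05363.

Yates, R. D. (1995). A framework for uplink power control in cellular radio systems. \emph{IEEE Journal on Selected Areas in Communications}, 13.

Young, H. P. (2009). Learning by trial and error. \emph{Games and Economic Behavior}, 65.\par}

\appendix

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:restart} and~\ref{thm:rate}}

\textbf{Notation.} Constants $C$ do not depend on $k$ and may change between lines. Let $G_k$ be the event that, for every $i$, the least eigenvalue of $\widehat\Sigma_i^k$ is at least half that of $\Sigma_i$. By Assumption~\ref{as:design}, almost surely $G_k$ holds for all large $k$. On $G_k$ define
\[
q_i^t=\big[(\widehat\Sigma_i^k)^{-1}\tilde Z^t_{\cR_i}\big]_i,\qquad
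V_{ij}^k=\frac{\delta_j^k}{\delta_i^k}\langle q_iZ_j\rangle_k,\qquad
\xi_i^k=\frac{\langle q_i\varepsilon_i\rangle_k}{\delta_i^k}.
\]
The weights satisfy $|q_i^t|\le C$, $\langle q_i\rangle_k=0$, and $\langle q_iZ_j\rangle_k=1_{\{i=j\}}$ for $j\in\cR_i$. Hence $V^k\to\Id+A$ almost surely. Put
\[
\eta_k=\delta^k+\|V^k-\Id-A\|+\|\xi^k\|+\|\langle\varepsilon\rangle_k\|\quad\text{on }G_k,
\]
and $\eta_k=1$ off $G_k$. This quantity depends only on the design and shocks of batch $k$. Also put $\bar\eta_k=kI_k^{-1/4}$.

For $p\in\cP^k$, let $\bar D^k(p)$, $\hat\beta^k(p)$ and $\hat z^k(p)$ be the values that the same design and shocks would produce at focal price $p$. Write $p^t=p+(\delta_j^kZ_j^t)_j$. On $G_k$, the least-squares formula gives
\begin{equation}\label{eq:ols}
\bar D_i^k(p)=\langle\lambda_i(p^t)\rangle_k+\langle\varepsilon_i\rangle_k,\qquad
\hat\beta_i^k(p)=-\frac{\langle q_i^t\lambda_i(p^t)\rangle_k}{\delta_i^k}-\xi_i^k .
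\end{equation}

The first bound below is a uniform version of the one-step estimate of Light and Wang. The derivative bound is what Theorem~\ref{thm:main}(b) needs in addition.

\begin{lemma}\label{lem:est}
There are $\eta_0\in(0,1)$ and a function $\psi$ with $\psi(0+)=0$ such that, whenever $\eta_k\le\eta_0$, no default is used at any $p\in\cP^k$, and on $\cP^k$
\[
\|\hat z^k-z\|+\|\bar D^k-\lambda\|\le C\eta_k,\qquad \|D\hat z^k-Dz\|\le\psi(\eta_k).
\]
If $(\delta^k)^2I_k\to\infty$, then $\eta_k\to0$ in probability. Under (S), $\eta_k\to0$ almost surely. On the benchmark schedule, $\eta_k=O(\bar\eta_k)$ almost surely.
\end{lemma}

\begin{proof}
Let $\phi\in C^1(\cP)$, and let $\omega_\phi$ be the modulus of continuity of its gradient. Taylor's formula and $\langle q_i\rangle_k=0$ give, uniformly on $\cP^k$,
\[
\frac{\langle q_i^t\phi(p^t)\rangle_k}{\delta_i^k}=\sum_jV_{ij}^k\,\partial_j\phi(p)+O\big(\omega_\phi(C\delta^k)\big).
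\]
With $\phi=\lambda_i$, whose gradient is Lipschitz, this yields $|\hat\beta_i^k-\beta_i|\le C\eta_k$. The noise terms in \eqref{eq:ols} do not depend on $p$. So the choice $\phi=\partial_l\lambda_i$ shows that $\partial_l\hat\beta_i^k-\partial_l\beta_i$ tends to zero uniformly with $\eta_k$. Also, $\bar D_i^k$ and its gradient are within $C\eta_k$ of $\lambda_i$ and its gradient. For small $\eta_0$ we have $\hat\beta_i^k>\beta_{\min}/2$. Both bounds now follow from \eqref{eq:ldl} and the quotient rule.

Conditioning on the design gives
\[
\mathbb E\big[(\|\xi^k\|^2+\|\langle\varepsilon\rangle_k\|^2)1_{G_k}\big]\le C(\delta^k)^{-2}I_k^{-1}.
\]
This proves convergence in probability and, on summing over $k$, almost sure convergence under (S). On the benchmark schedule the right side is $O(I_k^{-1/2})$, and the empirical first and second moments of the design have variance $O(I_k^{-1})$. Chebyshev's inequality and the Borel--Cantelli lemma show that all these errors are almost surely $O(kI_k^{-1/4})$. Finally, $V^k$ is a smooth function of the design moments near their limits.
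\end{proof}

The projections onto $\cP^{k+1}$ and $\cP$ differ by at most $C\delta^k$, and $\cP$ is bounded. Thus LDL always satisfies
\begin{equation}\label{eq:track}
\|\hat p^{k+1}-F(\hat p^k)\|\le C\eta_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The compact sets $F^N(\cP)$ decrease to $\{p^\star\}$. Hence $F(p^\star)=p^\star$ and $\sup_p\|F^N(p)-p^\star\|\to0$. Since $F$ is Lipschitz, \eqref{eq:track} gives
\[
\|\hat p^{k+N}-p^\star\|\le\sup_p\|F^N(p)-p^\star\|+C_N\sum_{j=0}^{N-1}\eta_{k+j}.
\]
Let $k\to\infty$ and then $N\to\infty$. This gives convergence in probability, and almost surely under (S). Boundedness gives convergence in expectation. At an interior fixed point the projection is inactive, so $z(p^\star)=p^\star$.
\end{proof}

For part (b), assume (B), (C) and \eqref{eq:step}. Every entry of $Df=\Id+uDR$ is at least $u\kappa$, and the diagonal entries are at least $1-u\Lambda\ge\frac12$. So $f$ is increasing. By (B), $f(p^l)\gg p^l$ and $f(p^h)\ll p^h$. Therefore $f$ maps $\cP$ into its interior, $F=f$, and the fixed points of $f$ form $\cE$.

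Call a vector \emph{mixed} if it has a nonnegative entry and a nonpositive entry. Equivalently, it is neither $\gg0$ nor $\ll0$.

\begin{lemma}\label{lem:mixed}
Let $x\in\cP$, $d_N=f^{N+1}(x)-f^N(x)$ and $v_N=Df^N(x)\one$. If every $d_N$ is mixed and $d_N\not\to0$, then $\sup_N\min_iv_{N,i}=\infty$.
\end{lemma}

\begin{proof}
Put $c=\kappa/(3\Lambda)\le\frac13$ and $J_N=Df(f^N(x))$, so that $v_{N+1}=J_Nv_N$. We first show by induction that
\begin{equation}\label{eq:cone}
v_N\ge c\|v_N\|\one .
\end{equation}
This holds for $v_0=\one$. For the inductive step, scale so that $\|v_N\|=v_{N,j}=1$. Then $\|v_{N+1}\|\le1+u\Lambda\le\frac32$, and $v_{N+1,j}\ge\frac12\ge\frac32c$. For $i\ne j$, we have $v_{N+1,i}\ge(1-u\Lambda)c+u\kappa\ge c(1+u\Lambda)$. This proves \eqref{eq:cone}.

Next, $d_{N+1}=\bar J_Nd_N$, where $\bar J_N$ is the average of $Df$ on the segment from $f^N(x)$ to $f^{N+1}(x)$. By \eqref{eq:step}, $\|\bar J_N-J_N\|\le u\kappa c/2$. Let $r_N=\max_i|d_{N,i}|/v_{N,i}$, and choose $j$ with $d_{N,j}\le0$. Then $d_N\le r_N(v_N-v_{N,j}\mathbf e_j)$ and $\|d_N\|\le r_N\|v_N\|$. So, for every $i$,
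\[
d_{N+1,i}\le r_N\Big(v_{N+1,i}-u\kappa c\|v_N\|+\tfrac12u\kappa c\|v_N\|\Big)\le\Big(1-\frac{u\kappa c}3\Big)r_Nv_{N+1,i},
\]
where we used $v_{N+1,i}\le\frac32\|v_N\|$. The same argument applies to $-d_N$. Hence $r_N\to0$. Since $\|d_N\|\le r_N\|v_N\|$ and $d_N\not\to0$, the norms $\|v_N\|$ are unbounded. Now use \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $f_k(p)=p+U(\hat z^k(p)-p)$. By Lemma~\ref{lem:est}, there is $\eta_1\in(0,\eta_0]$ such that $\eta_k\le\eta_1$ implies $Df_k\gg0$ on $\cP^k$ and $f_k(\cP^k)\subset\cP^{k+1}$. Let $\Omega_m$ be the event that $\eta_k\le\eta_1$ for all $k\ge m$. These events increase to an event of probability one. On $\Omega_m$, put $\Phi_k=f_k\circ\dots\circ f_m$ for $k\ge m$. Then $\hat p^{k+1}=\Phi_k(\hat p^m)$.

\textbf{Step 1: sensitivity grows at most polynomially.} On $\Omega_m$, the map $\Phi_k:\cP^m\to\cP$ is $C^1$ with positive partial derivatives. Integrating each partial derivative in its own variable gives $\int_{\cP^m}\|D\Phi_k\|\,dp\le C$, uniformly in $k$. Hence
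\[
\mathcal N=\Big\{p\in\cP^m:\sum_kk^{-2}\|D\Phi_k(p)\|=\infty\Big\}
\]
has Lebesgue measure zero. Off $\Omega_m$, set $\mathcal N=\emptyset$. The set $\mathcal N$ depends only on the design and the shocks of batches $k\ge m$.

Condition on the entire design and on all shocks outside batch $m-1$. This fixes $\mathcal N$, $\hat p^{m-1}$, and whether $G_{m-1}$ holds. By (N), the shocks of batch $m-1$ still have a joint density. On $G_{m-1}$, the weight vector $(q_i^t)_t$ is nonzero and orthogonal to the constants. So by \eqref{eq:ols}, the vector $(\bar D_i^{m-1},\hat\beta_i^{m-1})_{i\le n}$ is an affine function of those shocks that maps onto $\mathbb R^{2n}$. It therefore has a density. On $\Omega_{m-1}$, for each value of $\hat\beta^{m-1}$, the price $\hat p^m$ is an invertible affine function of $\bar D^{m-1}$. Fubini's theorem gives $\mathbb P(\Omega_{m-1}\cap\{\hat p^m\in\mathcal N\})=0$.

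Thus, almost surely, $\eta_k\to0$ and there is an $m$ for which $\Omega_m$ holds and
\begin{equation}\label{eq:poly}
\|D\Phi_k(\hat p^m)\|=O(k^2).
\end{equation}
Fix such a sample path. Let $L$ be the set of limit points of $(\hat p^k)$, and let $S=L\cap\cE_s$. Both sets are compact. Since $\hat p^{k+1}-f(\hat p^k)\to0$, we have $f(L)\subset L\subset f(\cP)\subset\operatorname{int}\cP$. We must show that $L=S$.

\textbf{Step 2: trapping.} We claim that
\begin{equation}\label{eq:trap}
\text{if $y\in\cP$, $f(y)\gg y$ and some point of $L$ is $\ge y$, then every point of $L$ is $\gg y$.}
\end{equation}
Indeed, if $x\in L$ and $x\ge y$, then $f(x)\in L$ and $f(x)\gg y$. So $\hat p^k\ge y$ for arbitrarily large $k$. For large $k$, the inequality $\hat p^k\ge y$ implies $\hat p^{k+1}\ge f(y)-o(1)\one\ge y$. Hence it persists, and all limit points are $\ge f(y)\gg y$. The claim with all inequalities reversed has the same proof. Taking $y\in L$ in these two claims shows that $f(y)-y$ is mixed for every $y\in L$.

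\textbf{Step 3: $S$ is nonempty.} Suppose that $S=\emptyset$. Consider the relatively open sets $O_N=\{x\in\cP:Df^N(x)\one\gg2\cdot\one\}$ for $N\ge1$. We show that they cover $L$.

If $x\in L\cap\cE$, then the positive matrix $Df(x)$ has Perron root greater than one, so $x$ lies in some $O_N$. Now take any $x\in L$. Its displacements $d_N$ are mixed by Step 2. If $d_N\not\to0$, then $x$ lies in some $O_N$ by Lemma~\ref{lem:mixed}. If $d_N\to0$, its orbit approaches the compact set $L\cap\cE$, so it eventually stays in $\bigcup_NO_N$. The rest of the orbit then splits into consecutive blocks, each of which at least doubles the smallest entry of $Df^N(x)\one$. So again $x$ lies in some $O_N$.

By compactness there are $\bar N$, $\epsilon>0$ and a neighborhood of $L$ in which every $x$ satisfies $Df^N(x)\one\ge(2+\epsilon)\one$ for some $N\le\bar N$. By Lemma~\ref{lem:est}, for each fixed $N$,
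\[
Df_{k+N-1}(\hat p^{k+N-1})\cdots Df_k(\hat p^k)-Df^N(\hat p^k)\to0 .
\]
So for every large $k$ there is $N\le\bar N$ for which this product maps $\one$ to a vector $\ge2\cdot\one$. Chaining these blocks shows that $\|D\Phi_k(\hat p^m)\|$ grows exponentially along a subsequence. This contradicts \eqref{eq:poly}.

\textbf{Step 4: $S$ attracts the nearby points of $L$.} Fix $\bar x\in S$. Let $v\gg0$ be the Perron vector of $M=Df(\bar x)$, so that $Mv\le v$, and put $|w|_v=\max_i|w_i|/v_i$. If $|w|_v=1$ and $w_j\le0$, then $(Mw)_i\le v_i-M_{ij}v_j$ for every $i$. The same holds for $-w$ when $w_j\ge0$. So $M$ shrinks all mixed vectors by a fixed factor, and so do all matrices near $M$. Hence there are $\theta<1$ and a closed ball $B$ around $\bar x$ such that
\begin{equation}\label{eq:local}
|f(x)-f(y)|_v\le\theta|x-y|_v\quad\text{whenever $x,y\in B$ and $x-y$ is mixed.}
\end{equation}
Let $x\in L$ be close enough to $\bar x$. By Step 2, \eqref{eq:local} and induction, its orbit stays in $B$ and its displacements shrink by the factor $\theta$ at each step. It converges to a fixed point $\bar y\in L\cap B$, and $\|f^N(x)-\bar y\|\le C\theta^N\|f(x)-x\|$.

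We claim that $\bar y\in S$. If $\bar y\ne\bar x$, then \eqref{eq:local} shows that $\bar y-\bar x$ is not mixed. Say $\bar y\ll\bar x$; the other case is symmetric. Suppose that $Df(\bar y)$ has Perron root greater than one, with Perron vector $v'$. For small $s>0$, the point $y=\bar y+sv'$ satisfies $f(y)\gg y$ and $\bar x\ge y$. Then \eqref{eq:trap} gives $\bar y\gg y$, which is false. This proves the claim.

Cover $S$ by finitely many of these neighborhoods, and note that $\|f(x)-x\|\le C\dist(x,S)$. We obtain $\epsilon>0$ and $N$ such that
\[
\dist(f^N(x),S)\le\tfrac12\dist(x,S)\quad\text{for all $x\in L$ with $\dist(x,S)\le\epsilon$.}
\]

\textbf{Step 5: conclusion.} Put $s_k=\dist(\hat p^k,S)$. We have $\dist(\hat p^k,L)\to0$ and $\hat p^{k+N}-f^N(\hat p^k)\to0$. So $s_{k+N}\le\frac12s_k+o(1)$ whenever $s_k\le\epsilon/2$. Since $S$ contains a limit point that is fixed by $f$, there are arbitrarily late runs of $N$ consecutive indices with $s_k\le\epsilon/2$. Hence $s_k\to0$, that is, $L=S$. In particular $\hat p^{k+1}-\hat p^k\to0$. If $\cE_s$ is finite, this forces $\hat p^k$ to converge.
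\end{proof}

The next lemma is the signed form of the theorem of Fisher and Fuller (1958). We include its short proof.

\begin{lemma}\label{lem:ff}
If a real square matrix $M$ has nonzero leading principal minors, then there is a real diagonal matrix $\Gamma$ such that $\Gamma M$ has distinct positive eigenvalues.
\end{lemma}

\begin{proof}
We use induction on the size; size one is clear. Let $\Gamma'$ work for the leading block $M'$ of size one less. At $s=0$, the eigenvalues of $\diag(\Gamma',s)M$ are those of $\Gamma'M'$ together with $0$, and all are simple. For small real $s$ they remain real and simple, and all but the one near zero remain positive. Their product is $s\det\Gamma'\det M$, which is positive for one sign of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restart}]
Condition on the design and the shocks. By Lemma~\ref{lem:est}, we may assume that $\hat z^k$ and $\bar D^k$ are deterministic functions within $C\bar\eta_k$ of $z$ and $\lambda$ for all large $k$. Constants may now depend on this realization. Note that $\bar\eta_{k+1}/\bar\eta_k\to1$ and that $\mathrm{tol}=e^{-\sqrt{a_i}}+k\bar\eta_k$.

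Give each seller an independent triple (price, rate, coin) for each batch, to be used if she restarts at the end of that batch. Let $\mathcal H_k$ be generated by the triples of batches before $k$. It determines who restarts at the end of batch $k$.

\textbf{Step 1: a good joint draw ends all restarts.} Let $p^\star$ be a nondegenerate interior point of $\cE$, and let $M=\Id-Dz(p^\star)$. Take $\Gamma$ from Lemma~\ref{lem:ff}. For small $s>0$, the matrix $U_0=s\Gamma$ has entries in $(-1,1)$ and satisfies $\rho(\Id-U_0M)<1$. So there are a norm $|\cdot|$, a number $\theta\in(0,1)$, a ball $B\subset\operatorname{int}\cP$ around $p^\star$, and an open set $\mathcal U$ of rate vectors in $(-1,1)^n$ such that
\[
|p+U(z(p)-p)-p^\star|\le\theta|p-p^\star|\qquad(p\in B,\ U\in\mathcal U).
\]
Call batch $m$ \emph{good} if all sellers enter it in learn mode at age $0$, with $U\in\mathcal U$ and $|\hat p^m-p^\star|\le\epsilon$. Suppose this happens, with $\epsilon$ small and $m$ large. As long as nobody restarts, induction shows that prices stay in $B$, the projection is inactive, and
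\[
|\hat p^{m+a}-p^\star|\le\theta^a\epsilon+C\sum_{j=0}^{a-1}\theta^{a-1-j}\bar\eta_{m+j}\le\theta^a\epsilon+C\bar\eta_{m+a}.
\]
Since $z$ and $\lambda$ are Lipschitz and $z(p^\star)=p^\star$, both test statistics in batch $m+a$ are at most $C(\theta^a\epsilon+\bar\eta_{m+a})$. Here $C$ does not depend on $\epsilon$, $m$ or $a$. Fix $\epsilon$ so small that $C\theta^a\epsilon\le e^{-\sqrt a}$ for all $a\ge0$. Then for $m\ge C$ every test is passed. So no restart ever follows a sufficiently late good batch.

\textbf{Step 2: one restart can trigger a good joint draw.} Suppose that seller $j$ restarts at the end of a late batch $k$. Fix an integer $N$, to be chosen below, and put $k'=k+N+1$. Given $\mathcal H_k$, with probability $2^{-n(N+1)}$ all coins of batches $k,\dots,k'-1$ show \emph{search}. On that event, seller $j$ is in search mode in batch $k'$. Every other seller is then either in search mode or has age greater than $N$.

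The price $\hat p_j^{k'}$ is a fresh uniform draw. It is independent of the coins, of $\hat p_{-j}^{k'}$, of $\bar D^{k'-1}$, and of the modes and ages in batch $k'$. A seller $i$ in learn mode passes her test in that batch only if
\[
|\lambda_i(\hat p^{k'})-\bar D_i^{k'-1}|\le e^{-\sqrt N}+(k'+C)\bar\eta_{k'}.
\]
Because $\min_{\cP}\partial_j\lambda_i>0$, this confines $\hat p_j^{k'}$ to an interval whose length is at most a constant times the right side. Choose $N$ large. Then for all large $k$, with conditional probability at least $1/2$, nobody passes, and all sellers restart at the end of batch $k'$. Their new draws make batch $k'+1$ good with probability bounded below by a positive constant.

\textbf{Step 3: restarts stop.} Let $H$ be the event that there are finitely many restarts. By Steps 1 and 2, there is $c>0$ such that $\mathbb P(H\mid\mathcal H_k)\ge c$ whenever a restart occurs at the end of a sufficiently late batch $k$. By L\'evy's zero--one law, $\mathbb P(H\mid\mathcal H_k)\to0$ almost surely on the complement of $H$. On that complement restarts occur arbitrarily late, so it has probability zero.

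\textbf{Step 4: convergence.} After the last restart, all sellers are in learn mode and pass every test. Their ages are $k-O(1)$, so $e^{-\sqrt{a_i}}=O(I_k^{-1})$. Since $|u_i|\le1$ and $\hat p^k\in\cP^{k+1}$,
\[
\|\hat p^{k+1}-\hat p^k\|\le\|\hat z^k-\hat p^k\|=O(k^2I_k^{-1/4}).
\]
These bounds are summable. So $\hat p^k$ converges to some $p^\infty$, and summing the tail gives
\begin{equation}\label{eq:tail}
\|\hat p^k-p^\infty\|=O\big(k^{5/2}I_k^{-1/4}\big).
\end{equation}
Finally, $\hat z^k-z(\hat p^k)\to0$ gives $z(p^\infty)=p^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first show that \eqref{eq:tail} holds in all three cases. Case (iii) was just proved.

In case (ii), the compact set $\cE$ consists of isolated points, so it is finite. Hence $\hat p^k\to p^\infty\in\cE_s$. The Perron root of $Df(p^\infty)$ is an eigenvalue, and it cannot equal one because $\Id-Dz(p^\infty)$ is nonsingular. So $f$ is a contraction near $p^\infty$ in the norm weighted by the Perron vector. In case (i), let $p^\infty$ be the fixed point of $F$.

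In both cases, by \eqref{eq:track}, the distance $y_k$ from $\hat p^k$ to $p^\infty$ in the contracting metric eventually satisfies $y_{k+1}\le\theta y_k+O(\bar\eta_k)$ with $\theta<1$. Since $\bar\eta_{k+1}/\bar\eta_k\to1$, we get $y_k=O(\bar\eta_k)$, which implies \eqref{eq:tail}.

If period $T$ lies in batch $k$, then $I_{k-1}\le T\le C\sqrt k\,I_k$. So $\sqrt k=O(\log T)$ and $I_k^{-1/2}=O(k^{1/4}T^{-1/2})$. Also $\|p^T-\hat p^k\|=O(I_k^{-1/4})$. Therefore
\[
\|p^T-p^\infty\|^2=O(k^{21/4}T^{-1/2})=O(T^{-1/2}\log^{11}T).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:discussion}}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
For small $(\sigma,\tau)$, the sign conditions on demand, the positivity of $\beta_i$ and (B) all persist. By Brouwer's theorem, $\proj_{\cP}\circ z$ has a fixed point. By (B), such a point is interior and lies in $\cE$, and $\cE$ has no boundary points.

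Let $h_i(p)=1/p_i-\beta_i(p)/\lambda_i(p)$ for the untilted demand; this function is $C^1$. For the tilted demand,
\[
z_i(p)-p_i=\tfrac12p_i\mu_i(p)\big(h_i(p)+\sigma_i+\tau_ip_i\big).
\]
So $p\in\cE$ exactly when $\sigma_i=-h_i(p)-\tau_ip_i$ for all $i$. At such a point,
\[
Dz-\Id=\diag(p_i^2/2)\big(Dh(p)+\diag(\tau)\big).
\]
For each $p$, every leading principal minor of $Dh(p)+\diag(\tau)$ is a nonzero polynomial in $\tau$. By Fubini's theorem, the pairs $(p,\tau)$ at which one of them vanishes form a null set in $\mathbb R^{2n}$. The map $(p,\tau)\mapsto(\sigma,\tau)$ is locally Lipschitz between spaces of equal dimension, so the image of this set is null. Outside that image, every point of $\cE$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $\cP=[1,3]^3$, with indices taken modulo $3$. Use independent experiments, so that $A=0$. Let $x$ be the orthogonal projection of $p$ onto the plane $\sum_ix_i=0$. Put
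\[
s=\|x\|_2,\qquad\chi=(1+25s^2)^{-1/2},\qquad\mu_i(p)=2-\tfrac52\chi\,x_{i-1},
\]
and define demand by \eqref{eq:realize}. Since $|\mu_i-2|\le\frac52\chi s\le\frac12$, condition (B) holds and $F=f$.

On the plane we have $x_ix_{i-1}\le s^2/6$ and $\sum_ix_ix_{i-1}=-s^2/2$. Also $-s\,d\chi/ds=\chi(1-\chi^2)$. Hence
\[
\partial_i\mu_i\le\tfrac56\chi+\tfrac5{12}\chi(1-\chi^2)\le\tfrac56,
\]
and revenues are strictly quasi-concave. By (B), the Nash equilibria are exactly the solutions of $\mu(p)=p$. Such a solution satisfies $x_i=-\frac52\chi x_{i-1}$ for all $i$. Going once around the cycle gives $x=0$. So $2\cdot\one$ is the only equilibrium. There, $2(\Id-Dz)$ is the circulant matrix with first row $(\frac16,-\frac56,\frac53)$. Its leading principal minors are $\frac16$, $\frac{17}{12}$ and $\frac{19}4$, so the equilibrium is nondegenerate.

One step of $f$ sends $x$ to $x'$, where $x_i'=(1-\frac u2)x_i-\frac{5u}4\chi x_{i-1}$. Taking the inner product with $x$ gives
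\[
\|x'\|_2\ge\big(1-\tfrac u2+\tfrac{5u}8\chi\big)s .
\]
The factor is always at least $\frac12$, and it is at least $1+u/20$ when $s\le\frac1{10}$. So $s\ge\frac1{25}$ implies $\|x'\|_2\ge\frac1{25}+\frac u{500}$.

Use the benchmark schedule with a large number of its initial batches deleted. By Lemma~\ref{lem:est} and \eqref{eq:track}, with probability at least $1/2$ all one-step errors then have Euclidean norm at most $u/500$. Start from a price with $s\ge\frac1{25}$. On that event, $\|\hat p^k-2\cdot\one\|_2\ge s\ge\frac1{25}$ in every batch.
\end{proof}

\section{Demand Examples: Proofs for Section~\ref{sec:examples}}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\textbf{Linear demand.} Here $\beta_i$ is constant and $f(p)=Qp+\zeta$, where
\[
Q_{ii}=1-\frac{u_i(b_{ii}+\beta_i)}{2\beta_i}\ge0,\qquad Q_{ij}=\frac{u_ib_{ij}}{2\beta_i}\ge0,\qquad \zeta_i=\frac{u_i\alpha_i}{2\beta_i}>0 .
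\]
We use the scalability argument familiar from Yates (1995). In logarithmic coordinates, the Jacobian of $f$ has nonnegative entries $Q_{ij}p_j/f_i(p)$. Its row sums are $1-\zeta_i/f_i(p)$, which is bounded away from one on $\cP$. In these coordinates $\cP$ is still a box, and the projection is still nonexpansive. So $F$ is a contraction for the metric $\max_i|\log p_i-\log p_i'|$.

\textbf{Logit demand.} Use the coordinates $y_j=b_jp_j$, and fix a seller $i$. Let $\lambda_0=1-\sum_{j\ge1}\lambda_j$ be the outside share. Define $X_0=0$, $X_i=1$, and $X_j=A_{ij}b_j/b_i$ for the other sellers. With $a=\frac35$, we have $|X_j|\le a$ for $j\ne i$. Put
\[
c=\sum_{j=0}^n\lambda_jX_j\ge-a,\qquad g=1-c\ge\tfrac25(1-\lambda_i).
\]
Then $\beta_i=b_i\lambda_ig$, and the $i$th coordinate of $f$ is $y_i+\frac{u_i}2(1/g-y_i)$. Since $\partial c/\partial y_j=\lambda_j(c-X_j)$, row $i$ of the Jacobian has entries
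\[
1-\frac{u_i}2\Big(1+\frac{\lambda_i}g\Big)\quad(j=i),\qquad\frac{u_i\lambda_j(c-X_j)}{2g^2}\quad(j\ne i).
\]
The bound on $u_i$ makes the diagonal entry nonnegative.

In the sums below, $j$ ranges over $\{0,\dots,n\}\setminus\{i\}$. Because $\sum_j\lambda_j(c-X_j)=\lambda_ig$,
\[
\sum_j\lambda_j|c-X_j|=\lambda_ig+2\sum_j\lambda_j(X_j-c)^+ .
\]
If $c\ge a$, the last sum is zero. Otherwise, convexity gives $(X_j-c)^+\le(a-c)(X_j+a)/(2a)$, and $\sum_j\lambda_j(X_j+a)\le c+a$. Therefore
\[
2\sum_j\lambda_j(X_j-c)^+\le\frac{a^2-c^2}a\le\frac a{1-a^2}(1-c)^2=\frac{15}{16}g^2 ,
\]
where the second inequality is equivalent to $(c-a^2)^2\ge0$. The absolute row sum is thus at most
\[
1-\frac{u_i}2\Big(1+\frac{\lambda_i}g\Big)+\frac{u_i}2\Big(\frac{\lambda_i}g+\frac{15}{16}\Big)=1-\frac{u_i}{32}.
\]
So $F$ is a contraction for the norm $\max_ib_i|p_i|$.
\end{proof}

\end{document}
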